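# Short proofs of Zhang's rainbow Ramsey theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of J. Zhang's *Some remarks on uncountable rainbow Ramsey theory*. The theorem at inaccessible cardinals follows from one greedy recursion. The positive theorem at successors of singular cardinals follows from Fodor's lemma, and the negative one from a colouring by Skolem hulls. The counterexample on $\omega_2$ is forced without any theory of two-type side conditions. As a by-product, the rainbow relation for regressively bounded colourings is equivalent to the triviality of all $C$-sequences.

## 1. Introduction

A set $H$ is *rainbow* for a colouring $f$ of pairs if $f$ is injective on $[H]^2$. We write $f(a,b)$ for the colour of $\{a,b\}$ when $a<b$.

A colouring is *$\mu$-bounded* if its colour classes have size at most $\mu$, and *$<\mu$-bounded* if they have size less than $\mu$. It is *normal* if pairs of equal colour have equal maxima. A normal colouring of $[\kappa]^2$ is *regressively bounded* if there is $\mu<\kappa$ such that $\kappa\cap\mathrm{cof}(\geq\mu)$ is stationary and, for each $b$ in this set, every fibre of $f(\cdot,b)$ is bounded in $b$.

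The relation $\theta\to^{poly}(\alpha)^2_{\mathcal B}$ says that every colouring of $[\theta]^2$ with boundedness property $\mathcal B$ has a rainbow set of order type $\alpha$.

### The theorems

Zhang [Z] has two principal results, Theorems A and B, which answer questions from [ACS] and [AC]. Theorem C is the remaining result announced in his abstract. We prove all three.

Let $\kappa=\kappa^{<\kappa}$ be regular and uncountable. Call a transitive set $M$ a *$\kappa$-model* if $|M|=\kappa\in M$ and ${}^{<\kappa}M\subseteq M$. We say that $\kappa$ is *generically weakly compact via $\kappa$-cc forcings* if, for every $\kappa$-model $M$, some $\kappa$-cc forcing adds an elementary embedding $j:M\to N$ with $N$ transitive and critical point $\kappa$.

**Theorem A.** *If $\kappa$ is generically weakly compact via $\kappa$-cc forcings, then $\kappa\to^{poly}(\kappa)^2_{reg\text{-}bdd}$. Hence, relative to a weakly compact cardinal, it is consistent that an inaccessible $\kappa$ which is not weakly compact satisfies $\kappa\to^{poly}(\kappa)^2_{\mu\text{-}bdd}$ for all $\mu<\kappa$.*

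As in [Z], a forcing has the *$<\kappa$-covering property* if, for every name $\dot B$ for a set of fewer than $\kappa$ ordinals, there is $B$ with $|B|<\kappa$ and $\Vdash\dot B\subseteq B$.

For singular $\kappa$ of cofinality $\lambda$, consider the following hypothesis.

> $(*)$ There are sets $a_\beta\in[\kappa^+]^{<\kappa}$, for $\beta<\kappa^+$, and a club $E\subseteq\kappa^+$ with this property: every $\gamma\in E$ of cofinality $\lambda^+$ has a cofinal subset, each proper initial segment of which is contained in some $a_\beta$ with $\beta<\gamma$.

Zhang's hypothesis $\kappa^+\cap\mathrm{cof}(\lambda^+)\in I[\kappa^+;\kappa]$ gives $(*)$ by definition. A $\square_\kappa$-sequence $\langle C_\beta\rangle$ also gives $(*)$: let $a_\beta=C_\beta$ when $\mathrm{otp}(C_\beta)<\kappa$, and $a_\beta=\emptyset$ otherwise.

**Theorem B.** *Let $\kappa$ be singular of cofinality $\lambda$.*

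1. *If $\kappa^{<\lambda}=\kappa$, in particular under GCH, then $\kappa^+\to^{poly}(\alpha)^2_{<\kappa\text{-}bdd}$ for all $\alpha<\lambda^+$. This remains true after any forcing with the $<\kappa$-covering property.*
2. *If $(*)$ holds, in particular under $\square_\kappa$, then $\kappa^+\not\to^{poly}(\lambda^+)^2_{<\kappa\text{-}bdd}$.*

This is the form proved in [Z, §3]. The abstract of [Z] interchanges GCH and $\square_\kappa$.

**Theorem C.** *It is consistent that there is a 2-bounded colouring of $[\omega_2]^2$ which has no uncountable rainbow set, acquires none in any strongly proper extension, and acquires one in a ccc extension.*

Cohen forcing is strongly proper, so $\omega_2\not\to^{poly}(\omega_1)^2_{2\text{-}bdd}$ is consistent with an arbitrarily large continuum.

### Previous work

The analogue of B(1) for regular $\kappa$ is due to Abraham, Cummings and Smyth [ACS, AC]. Abraham and Cummings [AC] first forced $\omega_2\not\to^{poly}(\omega_1)^2_{2\text{-}bdd}$, and Asperó and Mota [AM] did so with a large continuum. Later work treats stationary and closed rainbow sets [GZ, JZ] and trivial $C$-sequences [LR, RYY]. Garti and Zhang [GZ] show, from large cardinals, that B(2) needs some hypothesis. The simplest earlier proofs of Theorems A–C that I know are those in [Z].

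### What is new

The statements A–C are Zhang's. The proofs are simplified as follows.

- **Theorem A.** Zhang converts the colouring to a $C$-sequence, proves that this sequence is trivial stationarily often, builds a continuous sequence inside a club, and thins it out. We only require the points to be far apart, rather than inside a club. This removes all four steps.
- **Theorem B(1).** Zhang uses a chain of elementary submodels, auxiliary points with their own inductive invariant, and three families of forbidden sets. We use no submodels, no auxiliary points, and one forbidden set. Each new point is found by reflecting a point already chosen.
- **Theorem B(2).** Zhang quotes the characterization of approachability by normal transitive colourings [E, Theorem 3.28]. We argue directly from $(*)$.
- **Theorem C.** Zhang uses Neeman's two-type side conditions [N], quotes their amalgamation lemmas, and runs an induction through residue gaps. Our conditions contain only triples and countable models, and we prove the one amalgamation lemma needed. Unlike Zhang, we start from a model of GCH. This costs nothing for the consistency statement.

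Proposition 4, the converse of an implication in [Z], also appears to be new.

Beyond textbook set theory, we quote only two classical large-cardinal facts. They supply the model for the second sentence of Theorem A, as they do in [Z].

### Normalization

We use the following observation from [ACS]. Let $f$ colour $[\theta]^2$, where $\theta$ is regular and uncountable. Suppose that $F:[\theta]^2\to[\theta]^{<\theta}$ satisfies

$$f(u)=f(v)\ \Longrightarrow\ v\subseteq F(u).\tag{1}$$

Then $f$ is normal on the club
$$E_F=\{b<\theta: F(u)\subseteq b\text{ for all }u\in[b]^2\}.$$
Indeed, if $\max u<\max v\in E_F$, then $\max v\notin F(u)$, so $f(u)\ne f(v)$.

## 2. Proof of Theorem A

Let $f$ be regressively bounded, with witness $\mu$. Take a $\kappa$-model $M\prec H(\kappa^+)$ containing $f$, and an embedding $j:M\to N$ with critical point $\kappa$ in a $\kappa$-cc extension.

In $N$ the ordinal $\kappa<j(\kappa)$ has cofinality $\kappa>\mu=j(\mu)$. So all fibres of $g=j(f)(\cdot,\kappa)$ are bounded in $\kappa$. By the $\kappa$-cc, there is $h:\kappa\to\kappa$ in $V$ such that

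$$g(a)=g(a')\ \Longrightarrow\ a'<h(a).\tag{2}$$

In particular, $a<h(a)$.

In $V$, define $\langle a_\xi:\xi<\kappa\rangle$ recursively. Given $A=\{a_\eta:\eta<\xi\}$, put $\rho=\sup h[A]<\kappa$. Let $a_\xi$ be the least $b\in[\rho,\kappa)$ such that $f(\cdot,b)$ is injective on $A$.

Such a $b$ exists. By (2) and the earlier choices, $g$ is injective on $A$. Also $A\in M$, $j(A)=A$ and $j(\rho)=\rho$. So $\kappa$ witnesses in $N$ that $j(f)(\cdot,b)$ is injective on $j(A)$ for some $b\in[j(\rho),j(\kappa))$, and elementarity applies.

Since $f$ is normal, $\{a_\xi:\xi<\kappa\}$ is rainbow. This proves the first sentence.

For the second sentence we use two facts.

- Relative to a weakly compact cardinal, it is consistent that $\kappa$ is inaccessible and that forcing with some $\kappa$-Souslin tree makes $\kappa$ weakly compact (Kunen [Ku, §3]; see also [LR]).
- If $\kappa$ is weakly compact, every $\kappa$-model embeds elementarily into a transitive set with critical point $\kappa$ (see [C]).

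In Kunen's model $\kappa$ is not weakly compact, because there is a $\kappa$-Souslin tree. That tree is $\kappa$-cc and adds no sequences of length less than $\kappa$. So it witnesses that $\kappa$ is generically weakly compact via $\kappa$-cc forcings.

Now let $f$ be $\mu$-bounded, with $\omega\le\mu<\kappa$. It is normal on a club. After identifying that club with $\kappa$, it is regressively bounded with witness $\mu^+$, and the first sentence applies. ∎

## 3. Proof of Theorem B

### The positive relation

We treat $V$ and its extensions together. The covering property implies the $\lambda$-cc, since mixing a cofinal sequence in $\kappa$ along an antichain of size $\lambda$ gives a name that cannot be covered. So cardinals and cofinalities from $\lambda$ upwards are preserved.

Let $f$ be a $<\kappa$-bounded colouring of $[\kappa^+]^2$ in such an extension, possibly $V$ itself. Covering the union of each colour class gives $F:[\kappa^+]^2\to[\kappa^+]^{<\kappa}$ in $V$ satisfying (1). From now on we work in $V$.

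Say that $b$ *accepts* $A$ if $A\subseteq b$ and no distinct $a,x\in A$ satisfy both $x\in F(a,b)$ and $a\in F(x,b)$. By (1), $f(\cdot,b)$ is then injective on $A$. Call $B$ *good* if each $b\in B$ accepts $B\cap b$. Good subsets of $E_F$ are rainbow. Given $\alpha<\lambda^+$, we find one of type $\alpha+1$.

**Step 1: a derivative.** Let $S=E_F\cap\mathrm{cof}(\lambda)$. For $X\subseteq S$, let $X'$ consist of those $b\in X$ such that

> every set of size less than $\lambda$ accepted by $b$ is accepted by $\kappa$ many elements of $X\cap b$.

Then $X\setminus X'$ is nonstationary. Otherwise choose a counterexample $A_b$ for each $b\in X\setminus X'$. Each $A_b$ is bounded in $b$. By Fodor's lemma and $\kappa^{<\lambda}=\kappa$, the set $A_b$ is constant on a stationary set $Y$. Any $b\in Y$ with $\kappa$ predecessors in $Y$ contradicts the choice of $A_b$.

For $\eta\le\alpha$ put $X_\eta=S\cap\bigcap_{\xi<\eta}X_\xi'$. By induction, each $S\setminus X_\eta$ is nonstationary. So we can pick $a_\alpha\in X_\alpha$.

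**Step 2: insertion.** List the indices $\xi<\alpha$ in a sequence of length at most $\lambda$. In that order we choose $a_\xi\in X_\xi$, keeping $\xi\mapsto a_\xi$ increasing and the set of chosen points good.

When we reach $\xi$, the set $B$ of chosen points has size less than $\lambda$. Let $\eta$ be the least index above $\xi$ already treated, possibly $\alpha$. The point $a_\eta$ accepts $B\cap a_\eta$ and lies in $X_\xi'$. So $\kappa$ many points of $X_\xi\cap a_\eta$ accept $B\cap a_\eta$. Choose $a_\xi$ among them, outside
$$\bigcup\{F(u):u\in[B]^2\}.$$
This is possible because the union has fewer than $\mathrm{cf}(\kappa)$ terms, each of size less than $\kappa$.

The new point lies in the correct position and accepts its predecessors. Each $b\in B$ above it still accepts its predecessors, since $a_\xi\notin F(a,b)$ for all $a\in B\cap b$. Goodness depends only on triples, so it persists at limit stages. ∎

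Filling the positions in $\lambda$ steps is as in [Z], and inserting one point outside a small forbidden set goes back to [ACS, Lemma 3]. The proof does not use singularity, so it also covers regular $\kappa=\kappa^{<\kappa}$.

### The negative relation

Fix infinite cardinals $\kappa_i$, for $i<\lambda$, increasing to $\kappa$. Take a large $H(\chi)$, equipped with a well-order and constants for $\kappa$ and $\langle a_\beta:\beta<\kappa^+\rangle$. For $\delta<\kappa^+$, let $N(\delta,i)$ be the Skolem hull of $\kappa_i\cup\{\delta\}$.

These hulls have size $\kappa_i$ and increase with $i$. Their union includes $\delta$ as a subset, since $|\delta|\le\kappa$. For $x<\delta$ put
$$d(x,\delta)=\min\{i:x\in N(\delta,i)\},\qquad f(x,\delta)=(\delta,d(x,\delta)).$$
Then $f$ is $<\kappa$-bounded. As $E$ has type $\kappa^+$, it suffices to show that no $H\subseteq E$ of type $\lambda^+$ is rainbow.

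Let $A$ witness $(*)$ at $\gamma=\sup H$. For $x\in H$, let $x^*$ be the least element of $A$ above $x$. There are $i<\lambda$ and $H_0\in[H]^\lambda$ with $d(x,x^*)=i$ for all $x\in H_0$. The set $\{x^*:x\in H_0\}$ is bounded in $\gamma$, so it is contained in some $a_\beta$ with $\beta<\gamma$.

Pick $\delta\in H$ above $\beta$ and $H_0$. Pick $k\in[i,\lambda)$ with $\beta\in N(\delta,k)$ and $|a_\beta|\le\kappa_k$. Then $a_\beta\subseteq N(\delta,k)$, and hence
$$x\in N(x^*,i)\subseteq N(\delta,k)\qquad\text{for all }x\in H_0.$$
So $d(\cdot,\delta)$ maps $H_0$ into $k+1<\lambda$ and is not injective on $H_0$. Thus $H$ is not rainbow. ∎

## 4. Proof of Theorem C

A *reduct* of a condition $u$ to a set $M$ is a condition $v\in M$ all of whose extensions in $M$ are compatible with $u$. A forcing $P$ is *strongly proper* if, for all large $\chi$ and all countable $M\prec H(\chi)$ containing $P$, every condition in $M$ has an extension below which every condition has a reduct to $M$. As with properness, it is equivalent to require this only for a club of $M$.

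### The forcing

Assume GCH, and fix a well-order $<_H$ of $H(\omega_2)$ of type $\omega_2$. A *model* is an elementary submodel of $(H(\omega_2),\in,<_H)$. Write $\delta_M=M\cap\omega_1$. The intersection of two models is a model, and a countable element of a model is a subset of it. Moreover, if $\delta_M\le\delta_N$, then

$$M\cap\beta\subseteq N\quad\text{for all }\beta\in M\cap N\cap\omega_2,\tag{3}$$
$$x\cap N\in M\quad\text{for all countable }x\in M.\tag{4}$$

To see this, note that a nonempty set $y\in M\cap N$ is the range of a function $e\in M\cap N$ on $\omega_1$. So $M\cap y=e[\delta_M]\subseteq N$, which gives (3). Applied to sets of $<_H$-predecessors, it shows that $M\cap N$ is a $<_H$-initial segment of $M$. So $x\cap N$ is either $x$ or the part of $x$ below some element of $x$. This gives (4).

A condition in $Q$ is a finite set $p$ of countable models and of triples $(\alpha,\alpha',\beta)$ with $\alpha<\alpha'<\beta<\omega_2$. We call $\beta$ the *top* of the triple. The requirements are:

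- **(Q1)** Distinct triples of $p$ with the same top have no other entry in common.
- **(Q2)** If $(\alpha,\alpha',\beta)\in p$ and $\beta\in N\in p$, where $N$ is a model, then $\alpha\in N\iff\alpha'\in N$.
- **(Q3)** If $M,N\in p$ are models with $\delta_M\le\delta_N$, then $x\cap N\in N$ for all countable $x\in M$. If $\delta_M<\delta_N$, then also $M\cap N\in N$.

The order is reverse inclusion. Requiring traces of models to belong to other models is an idea from the side conditions of Friedman and Mitchell and from Krueger's adequate sets [Kr].

In the extension, let $f$ give $\{\alpha,\beta\}$ and $\{\alpha',\beta\}$ the same colour when $(\alpha,\alpha',\beta)$ occurs in a condition of the generic filter, and make no other identifications. By (Q1), $f$ is 2-bounded.

**Lemma 1.** *Let $q\in Q$. Let $U$ be either a model in $q$ or a countably closed model of size $\aleph_1$. Call a model $N\in q$ low if $\delta_N<\delta_U$, and put*
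$$q|U=\{\text{triples of }q\text{ lying in }U\}\cup\{N\cap U:N\in q\text{ is low}\}.$$
*Then $q|U\in Q\cap U$. Moreover, $q\cup r\in Q$ whenever $q|U\subseteq r\in Q\cap U$.*

*Proof.* Write $N^*=N\cap U$. For either kind of $U$ we have:

(i) If $N$ is low, then $N^*\in U$, and $x\cap U\in N^*$ for all countable $x\in N$.

(ii) A triple of $q$ with top in $U$ has both or neither of its lower entries in $U$.

For countable $U$, these follow from (Q2), (Q3) and (4). For uncountable $U$, they follow from countable closure, (4), and the fact that $U\cap\omega_2$ is an ordinal.

Thus $q|U\in U$, and it clearly satisfies (Q1) and (Q2). For (Q3), let $M,N$ be low with $\delta_M\le\delta_N$. For countable $x\in M^*$, the set $x\cap N=x\cap N^*$ lies in both $N$ and $U$. If $\delta_M<\delta_N$, then (i), applied to $M\cap N\in N$, gives $M^*\cap N^*\in N^*$.

Now let $r$ be as stated. Its members lie in $U$, and its models are subsets of $U$.

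By (ii), a triple of $q\setminus r$ with top in $U$ has both lower entries outside $U$. So it conflicts with no triple or model of $r$. A triple of $r$ satisfies (Q2) with a model $N\in q$: use $N^*\in r$ if $N$ is low, and (3) otherwise.

It remains to check (Q3) for models $K\in r$ and $N\in q$. Note that $\delta_K<\delta_U$.

- Suppose $N$ is not low. Then $U\in q$. Apply (Q3) for $U,N$ to $K$ and to its countable elements.
- Suppose $N$ is low and $\delta_K\le\delta_N$. Apply (Q3) for $K,N^*\in r$, noting that $x\cap N=x\cap N^*$ for $x\subseteq U$.
- Suppose $N$ is low and $\delta_N\le\delta_K$. For countable $x\in N$, (i) and (Q3) for $N^*,K$ give $x\cap K=(x\cap U)\cap K\in K$. If $\delta_N<\delta_K$, then also $N\cap K=N^*\cap K\in K$. ∎

Let $\mathcal M\prec H(\chi)$ be countable and contain $<_H$ and $Q$, and put $M=\mathcal M\cap H(\omega_2)$. For $p\in Q\cap\mathcal M$, the set $p\cup\{M\}$ is a condition. So $Q$ is strongly proper by Lemma 1.

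Given a maximal antichain $I$, take instead a countably closed $\mathcal M$ of size $\aleph_1$ that also contains $I$. For any $q$, some extension of $q|M$ in $\mathcal M$ extends a member of $I\cap\mathcal M$. By Lemma 1, that member is compatible with $q$. Hence $I\subseteq\mathcal M$. So $Q$ is $\aleph_2$-cc and preserves all cardinals.

The next two lemmas complete the proof. Their reflection and pigeonhole arguments adapt those of [AC] and [Z]. In both, $\mathcal M\prec H(\chi)$ is countable and contains all objects fixed before it, and $M=\mathcal M\cap H(\omega_2)$.

### Indestructibility

**Lemma 2.** *If $\dot P$ is forced to be strongly proper, possibly trivial, then $Q*\dot P$ forces that $f$ has no rainbow set of type $\omega_1$.*

*Proof.* Suppose $(p,\dot u_0)$ forces that $\dot X$ is such a set, with supremum $\gamma$. We may assume that every condition forces $\dot X$ to be an infinite subset of $\gamma$.

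Take $\mathcal M$. The countable set $M\cap\gamma$ is bounded in $\gamma$. Apply strong properness of $\dot P$ to $\mathcal M[\dot G]$. We obtain $(q,\dot u)\le(p\cup\{M\},\dot u_0)$, an ordinal $\beta$ with $\sup(M\cap\gamma)<\beta<\gamma$, and a name $\dot v\in\mathcal M$ for an element of $\dot P$, such that
$$(q,\dot u)\Vdash\beta\in\dot X,\qquad q\Vdash\text{“}\dot v\text{ is a reduct of }\dot u\text{ to }\mathcal M[\dot G]\text{”}.$$

Inside $\mathcal M$, extend $(q|M,\dot v)$ to a condition $(r,\dot w)$ forcing $3|q|+2^{|q|}+1$ specified ordinals into $\dot X$. They lie in $M\cap\gamma$. Two of them, $\alpha<\alpha'$, occur in no triple of $q$ and belong to the same models of $q$.

Since $\beta\notin M$, it occurs in no triple or model of $r$. By Lemma 1, $q\cup r\cup\{(\alpha,\alpha',\beta)\}$ is therefore a condition. It forces $\dot w$ and $\dot u$ to be compatible. A common extension forces $\alpha,\alpha',\beta\in\dot X$ and $f(\alpha,\beta)=f(\alpha',\beta)$, a contradiction. ∎

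### Destructibility

**Lemma 3.** *In $V^Q$, the poset of finite rainbow subsets of $\omega_2$, ordered by reverse inclusion, is ccc.*

*Proof.* Otherwise, by the $\Delta$-system lemma, some $p$ forces that $\langle c\cup\dot e_i:i<\omega_1\rangle$ is an antichain. Here $c$ is a fixed finite set, and the $\dot e_i$ are nonempty and disjoint from each other and from $c$.

Take $\mathcal M$. Find $q\supseteq p\cup\{M\}$ deciding some $\dot e_j$ to be a set $b$ disjoint from $M$. We have $p\subseteq q|M$. Inside $\mathcal M$, find $r\supseteq q|M$ deciding some $\dot e_i$ to be a set $a$ that avoids the finitely many ordinals of $M$ occurring in triples of $q$. Then $a\subseteq M$, so $i\ne j$, and no triple of $q\cup r$ meets both $a$ and $b$.

Choose $k<\omega$ so large that, for each $\alpha\in a\cup b$, the ordinal $\alpha+k$ lies neither in $a\cup b\cup c$ nor in a triple of $q\cup r$. For each pair $\alpha<\beta$ with one member in $a$ and the other in $b$, add the triple $(\alpha,\alpha+k,\beta)$ to $q\cup r$. Here $\alpha+k<\beta$, because exactly one of $\alpha,\beta$ lies in $M$. The result is a condition: (Q1) holds by the choices just made, and (Q2) holds because $\alpha$ and $\alpha+k$ belong to the same models.

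This condition forces $a\cup b\cup c$ to be rainbow, which is a contradiction. Indeed, a generic triple inside this set must meet both $a$ and $b$. If its top is in $a\cup b$, it violates (Q1) with an added triple. If its top is in $c$, it violates (Q2) with $M$. ∎

This ccc poset contains every singleton. So some condition forces the generic rainbow set to be unbounded in $\omega_2$, since otherwise the ccc would give a single bound forced by all conditions. Likewise, the finite rainbow subsets of $\omega_1$ form a ccc poset which, below some condition, adds an uncountable rainbow subset of $\omega_1$. This proves Theorem C. ∎

## 5. A by-product

A *$C$-sequence* on $\kappa$ assigns a club $C_b\subseteq b$ to each limit $b<\kappa$. It is *trivial* if there is a club $D\subseteq\kappa$ each of whose proper initial segments is contained in some $C_b$.

Zhang [Z, §2] shows that $\kappa\to^{poly}(\kappa)^2_{reg\text{-}bdd}$ implies that all $C$-sequences on $\kappa$ are trivial. For the converse he assumes stationarily many such $b$ for each initial segment. The idea of Section 2 removes that assumption, so the two properties are equivalent.

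**Proposition 4.** *If $\kappa$ is regular and uncountable and all $C$-sequences on $\kappa$ are trivial, then $\kappa\to^{poly}(\kappa)^2_{reg\text{-}bdd}$.*

*Proof.* Let $f$ be regressively bounded with witness $\mu$. For regular $b>\max(\mu,\omega)$, let $C_b$ be the club of all $\delta<b$ such that every fibre of $f(\cdot,b)$ meeting $\delta$ is contained in $\delta$. For singular limit $b$, choose $C_b$ of type $\mathrm{cf}(b)$ with $\min C_b\ge\mathrm{cf}(b)$. Choose the remaining $C_b$ arbitrarily, and let $D$ witness triviality.

We build a rainbow set by end-extension, keeping any two of its points $a<a'$ separated by some $\delta\in D$, meaning $a<\delta\le a'$.

Given such a set $A$ of size less than $\kappa$, choose $\gamma\in D$ above $A$, $\mu$ and $\omega$, with $\mathrm{otp}(D\cap\gamma)>\min D$. Choose $b$ with $D\cap(\gamma+1)\subseteq C_b$. Then $b>\gamma$. Also $b$ is regular, since otherwise
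$$\mathrm{otp}(D\cap\gamma)\le\mathrm{cf}(b)\le\min C_b\le\min D.$$
So $f(\cdot,b)$ is injective on $A$, because points of $C_b$ separate the elements of $A$. Finally, $\gamma$ separates $b$ from $A$. Add $b$ to $A$, and continue for $\kappa$ steps. ∎

## References

- [AC] U. Abraham, J. Cummings, *More results in polychromatic Ramsey theory*, Cent. Eur. J. Math. 10 (2012).
- [ACS] U. Abraham, J. Cummings, C. Smyth, *Some results in polychromatic Ramsey theory*, J. Symbolic Logic 72 (2007), 865–896.
- [AM] D. Asperó, M. A. Mota, *Separating club-guessing principles in the presence of fat forcing axioms*, Ann. Pure Appl. Logic 167 (2016).
- [C] J. Cummings, *Iterated forcing and elementary embeddings*, Handbook of Set Theory, Springer, 2010.
- [E] T. Eisworth, *Successors of singular cardinals*, Handbook of Set Theory, Springer, 2010.
- [GZ] S. Garti, J. Zhang, *Stationary and closed rainbow subsets*, arXiv:2007.05935.
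- [JZ] H. Jakob, J. Zhang, *A topological rainbow Ramsey theorem*, arXiv:2605.03828.
- [Kr] J. Krueger, *Forcing with adequate sets of models as side conditions*, arXiv:1406.3307.
- [Ku] K. Kunen, *Saturated ideals*, J. Symbolic Logic 43 (1978), 65–76.
- [LR] C. Lambie-Hanson, A. Rinot, *Knaster and friends II: The C-sequence number*, arXiv:1912.03342.
- [N] I. Neeman, *Forcing with sequences of models of two types*, Notre Dame J. Form. Log. 55 (2014).
- [RYY] A. Rinot, Z. You, J. Yuan, *A new model for all C-sequences are trivial*, arXiv:2504.06794.
- [Z] J. Zhang, *Some remarks on uncountable rainbow Ramsey theory*, arXiv:1809.00649.
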